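\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the sharp homogenization rates]{A short proof of the sharp convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

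\begin{abstract}
Let $u^\ep$ solve
\[
u^\ep_t+\frac12|Du^\ep|^2+V\left(\frac x\ep\right)=\frac\ep2\Delta u^\ep
\qquad\text{in }\R^n\times(0,\infty),
\]
with a Lipschitz periodic potential $V$ and a bounded Lipschitz initial datum $g$, and let $u$ be its homogenized limit. Using long-time heat kernel bounds in periodic media, Liu, Tran and Yu proved that
\[
|u^\ep(x,t)-u(x,t)|\le\ep\left(C+\frac n2\log\frac{\max\{t,\ep\}}{\ep}\right),
\]
and that the error is $O(\ep)$ almost everywhere if $g$ is locally semiconcave. We derive both results from one explicit smooth barrier and the classical maximum principle, keeping the coefficient $n/2$ and the dependence of $C$ on the data. The barrier is an envelope of plane-wave solutions with one correction, which is read off from the twice differentiated cell problem.
\end{abstract}

\maketitle

\section{Introduction}

Let $V:\R^n\to\R$ be Lipschitz and $\Z^n$-periodic, and let $g\in W^{1,\infty}(\R^n)$. For $\ep>0$, let $u^\ep$ be the solution of
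\begin{equation}\label{eq:ep}
\begin{cases}
u^\ep_t+\frac12|Du^\ep|^2+V\left(\frac x\ep\right)=\frac\ep2\Delta u^\ep\qquad&\text{in }\R^n\times(0,\infty),\\
u^\ep(x,0)=g(x)&\text{on }\R^n.
\end{cases}
\end{equation}
It is bounded and continuous on each strip $\R^n\times[0,T]$, and it is a classical solution for $t>0$. As $\ep\to0$, it tends locally uniformly to the viscosity solution $u$ of
\begin{equation}\label{eq:hom}
\begin{cases}
u_t+\ol H(Du)=0\qquad&\text{in }\R^n\times(0,\infty),\\
u(x,0)=g(x)&\text{on }\R^n;
\end{cases}
\end{equation}
see \cite{Ev}. The effective Hamiltonian $\ol H(p)$ and the corrector $v_p$ are determined by the cell problem on $\T^n=\R^n/\Z^n$,
\begin{equation}\label{eq:cell}
-\frac12\Delta v_p+\frac12|p+Dv_p|^2+V(y)=\ol H(p),\qquad v_p(0)=0.
\end{equation}
We write $\ol L$ for the Legendre transform of $\ol H$.

For general Hamiltonians, the optimal rate in viscous periodic homogenization is $O(\sqrt\ep)$ \cite{QSTY}. Convexity improves it in two simpler problems: the rate is $O(\ep)$ when there is no viscosity \cite{TY}, and it is $O(\ep|\log\ep|)$ for the quadratic equation without oscillations \cite{CD}. For \eqref{eq:ep} itself, Liu, Tran and Yu \cite{LTY} proved the following two theorems. The purpose of this note is to give a simpler proof of them.

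\begin{theorem}\label{thm:global}
There is a constant $C>0$, depending only on $n$, $\|Dg\|_{L^\infty}$ and $\|DV\|_{L^\infty}$, such that
\[
|u^\ep(x,t)-u(x,t)|\le\ep\left(C+\frac n2\log\frac{\max\{t,\ep\}}{\ep}\right)
\]
for all $\ep>0$ and $(x,t)\in\R^n\times[0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:ae}
Suppose in addition that $g$ is locally semiconcave, and let $t>0$. Then $u(\cdot,t)$ is locally semiconcave, hence twice differentiable almost everywhere. At every point $x$ where it is twice differentiable, there is a constant $C_{x,t}$, independent of $\ep$, such that
\[
|u^\ep(x,t)-u(x,t)|\le C_{x,t}\,\ep\qquad\text{for all }\ep>0.
\]
\end{theorem}

The coefficient $n/2$ is attained when $V=0$ and $g(x)=\min\{|x|,10\}$; see the end of \cite[Section 3]{LTY}.

The proof in \cite{LTY} represents $u^\ep$ by a Schr\"odinger kernel and applies a Doob transform. Its central input is Norris's long-time estimate for periodic heat kernels \cite{No}. The proof below uses no kernel estimate, no probability and no invariant measure, and it needs no separate argument for short times. Beyond textbook facts about the cell problem and the Hopf--Lax formula, it consists of one calculus computation (Lemma \ref{lem:barrier}) and the maximum principle.

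\begin{remark}[Where $n/2$ comes from]\label{rmk:idea}
When $V=0$ and $\ep=1$, the function $\frac{|y|^2}{2s}+\frac n2\log|s|$ solves the equation both for $s>0$ and for $s<0$. We build a periodic analogue. The plane waves $p\cdot y+v_p(y)-s\ol H(p)$ are exact solutions. To leading order, their envelope in $p$ misses the equation by
\[
-\frac1{2s}\tr\left(B_p^T\,D^2\ol H(p)^{-1}B_p\right),\qquad B_p=I+D_pDv_p .
\]
The trace oscillates in $y$. Differentiating \eqref{eq:cell} twice in $p$ shows that an explicit periodic corrector replaces it by the constant $n$. Adding $\frac n2\log|s|$ then leaves an integrable error of order $s^{-2}$.
\end{remark}

\begin{remark}[Earlier work]
The closest work is that of Calderon, Chen, Chen, Park and Qi \cite{CCCPQ}. For the Hamiltonians $|p|^m/m+V(y)$ with $1<m<2$, or with $m>2$ and $V$ nonconstant, they prove the bound $C\ep(1+\log(1+t/\ep))$, where $C$ depends on $V$. The idea of comparing $u^\ep$ with forward and backward envelopes of plane waves over a bounded set of momenta is in \cite[Section 3]{CCCPQ}. We add three things to it.
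\begin{enumerate}
\item The corrector $z_p$ of Lemma \ref{lem:cell} gives the exact coefficient $n/2$.
\item A hemispherical penalty keeps the optimal momentum away from the boundary. The envelope is then $C^2$, and a single classical computation gives both the supersolution and the subsolution.
\item The time shift of the barrier is left free, so the same estimate also gives Theorem \ref{thm:ae}.
\end{enumerate}
According to \cite[Section 1.3]{CCCPQ}, Qin \cite{Qin} obtained the rate $O(\ep|\log\ep|)$ for a class of strictly convex $C^3$ Hamiltonians by adding correctors to Hopf--Lax profiles. That class excludes potentials that are merely Lipschitz; we have not consulted \cite{Qin} directly. Higher-order correctors are a standard tool; see \cite{KL} for viscous Hamilton--Jacobi equations and \cite{HNRR} for logarithmic corrections in periodic media.
\end{remark}

\subsection*{Organization of the paper}
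Section \ref{sec:prelim} collects what we need about the cell problem and the Hopf--Lax formula. Section \ref{sec:main} deduces both theorems from a comparison estimate, Proposition \ref{prop:key}. Section \ref{sec:key} constructs the barrier and proves that estimate.

\section{Preliminaries}\label{sec:prelim}

Subtracting $V(0)$ from $V$ adds $tV(0)$ to both $u^\ep$ and $u$, so we assume that $V(0)=0$. We fix
\[
R=\|Dg\|_{L^\infty}+1.
\]
The letter $C$ denotes constants that depend only on $n$, $R$ and $\|DV\|_{L^\infty}$. Set
\[
Q_p=D^2\ol H(p),\qquad
(B_p)_{ij}=\delta_{ij}+\partial_{p_i}\partial_{y_j}v_p,\qquad
\cA_p=-\frac12\Delta+(p+Dv_p)\cdot D .
\]
The smoothness and convexity in the next lemma are well known, and are proved in the same way in \cite[Section 2]{LTY}.

\begin{lemma}\label{lem:cell}
The map $p\mapsto(v_p,\ol H(p))\in C^2(\T^n)\times\R$ is smooth, and the following hold.
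\begin{enumerate}
\item $Q_p$ is positive definite for every $p\in\R^n$.
\item The periodic function $z_p=-\frac12\tr\left(Q_p^{-1}D_p^2v_p\right)$ satisfies
\begin{equation}\label{eq:z}
\cA_pz_p+\frac n2=\frac12\tr\left(B_p^TQ_p^{-1}B_p\right).
\end{equation}
\item For $|p|\le R$, the quantities $|\ol H(p)|$, $|Q_p|$ and $|Q_p^{-1}|$ are at most $C$. So are the $C^2(\T^n)$ norms of $v_p$, $z_p$ and their first two derivatives in $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $V\in C^{0,1/2}(\T^n)$ as a second parameter, and let
\[
X=\{v\in C^{2,1/2}(\T^n):v(0)=0\}\times\R .
\]
Problem \eqref{eq:cell} says that $e^{-v_p}$ is a positive eigenfunction of $\frac12\Delta-p\cdot D+\frac12|p|^2+V$ on $\T^n$. By the Krein--Rutman theorem and Schauder theory, it has exactly one solution $(v_p,\ol H(p))\in X$. Its linearization is the map $(w,\mu)\mapsto\cA_pw-\mu$ from $X$ to $C^{0,1/2}(\T^n)$. This map is injective by the strong maximum principle. It is a compact perturbation of the isomorphism $(w,\mu)\mapsto-\frac12\Delta w-\mu$, so it is invertible. By the implicit function theorem, the solution depends smoothly on $(p,V)$.

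Differentiating \eqref{eq:cell} twice in $p$ gives the matrix identity
\begin{equation}\label{eq:twice}
\cA_p\left(D_p^2v_p\right)+B_pB_p^T=Q_p .
\end{equation}
Suppose that $\xi\cdot Q_p\xi\le0$. Then $w=\xi\cdot D_p^2v_p\,\xi$ satisfies $\cA_pw\le-|B_p^T\xi|^2$ on $\T^n$. By the strong maximum principle $w$ is constant, so $B_p^T\xi\equiv0$. The mean of $B_p^T\xi=\xi+D(\xi\cdot D_pv_p)$ over $\T^n$ is $\xi$, so $\xi=0$. This proves (1).

To get (2), multiply \eqref{eq:twice} by $\frac12Q_p^{-1}$ and take the trace.

The quantities in (3) are continuous in $(p,V)$. For each $\Lambda$, the potentials with $V(0)=0$ and $\|DV\|_{L^\infty}\le\Lambda$ form a compact subset of $C^{0,1/2}(\T^n)$. This proves (3).
\end{proof}

Evaluating \eqref{eq:cell} at the extrema of $v_p$ gives $|\ol H(p)-\frac12|p|^2|\le\|V\|_{L^\infty}$. Hence $\ol L$ is smooth and superlinear, and $D\ol L$ is the inverse of $D\ol H$. The Hopf--Lax formula \cite[Chapter 2]{Tr} states that
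\begin{equation}\label{eq:HL}
u(x,t)=\min_{y\in\R^n}\left\{u(y,t')+(t-t')\,\ol L\left(\frac{x-y}{t-t'}\right)\right\}\qquad\text{for }0\le t'<t.
\end{equation}
In particular, each $u(\cdot,t)$ is $(R-1)$-Lipschitz. Only bounded momenta matter in \eqref{eq:HL}, so we introduce
\[
\ell(x,t)=\max_{|p|\le R}\left\{p\cdot x-t\ol H(p)\right\}\qquad\text{for }x\in\R^n,\ t\ge0 .
\]
This function is positively homogeneous of degree one in $(x,t)$, and
\begin{equation}\label{eq:ell}
\ell(x,0)=R|x|,\qquad|\ell(x,t)-\ell(x,t')|\le C|t-t'| .
\end{equation}

\begin{lemma}\label{lem:HL}
For $0\le t'<t$, we have $u(x,t)=\min_y\{u(y,t')+\ell(x-y,t-t')\}$.
\end{lemma}

\begin{proof}
Let $\tau=t-t'$. Since $\ell(\cdot,\tau)\le\tau\ol L(\cdot/\tau)$, the inequality $\ge$ follows from \eqref{eq:HL}. Conversely, fix $y$ and let $p$ attain the maximum in $\ell(x-y,\tau)$. Then $x-y-\tau D\ol H(p)=\mu p$, where $\mu\ge0$, and $\mu=0$ unless $|p|=R$. Testing \eqref{eq:HL} with the point $y+\mu p$ gives
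\[
u(x,t)\le u(y,t')+\mu|p|^2+\tau\left(p\cdot D\ol H(p)-\ol H(p)\right)=u(y,t')+\ell(x-y,\tau).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:global} and \ref{thm:ae}}\label{sec:main}

Both theorems come from the following estimate, which is proved in Section \ref{sec:key}. We use it with $a=\ep$ for Theorem \ref{thm:global}, and with $a$ independent of $\ep$ for Theorem \ref{thm:ae}.

\begin{proposition}[Comparison estimate]\label{prop:key}
Let $0<\ep\le a$, $t>0$ and $x,x_*\in\R^n$. Then
\begin{align}
u^\ep(x,t)&\le\ell(x-x_*,t+a)+\sup_{y\in\R^n}\{g(y)-\ell(y-x_*,a)\}+E,\label{eq:up}\\
u^\ep(x,t)&\ge u(x_*,t+a)-\ell(x_*-x,a)-E,\label{eq:low}
\end{align}
where
\[
E=\ep\left(C+\frac n2\log\frac{t+a}{a}\right).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:global}}
There is nothing to prove at $t=0$. Let $t>0$ and $a=\ep$. By \eqref{eq:ell} and the Lipschitz bound on $g$, the supremum in \eqref{eq:up} is at most $g(x_*)+C\ep$. Hence
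\[
u^\ep(x,t)\le g(x_*)+\ell(x-x_*,t)+C\ep+E .
\]
Minimizing over $x_*$ and using Lemma \ref{lem:HL}, we get $u^\ep(x,t)\le u(x,t)+C\ep+E$.

Next take $x_*=x$ in \eqref{eq:low}. By Lemma \ref{lem:HL} and \eqref{eq:ell},
\[
u^\ep(x,t)\ge u(x,t+\ep)-\ell(0,\ep)-E\ge u(x,t)-C\ep-E .
\]
Since $t+\ep\le2\max\{t,\ep\}$, the theorem follows.\qed

\subsection{Proof of Theorem \ref{thm:ae}}
We first show that a Lipschitz function which is touched from above by a paraboloid is also touched from above by a translate of $\ell(\cdot,a)$.

\begin{lemma}\label{lem:touch}
Let $|p_0|\le R-1$ and $q=D\ol H(p_0)$. Suppose that $f:\R^n\to\R$ is $(R-1)$-Lipschitz and that $f(h)\le f(0)+p_0\cdot h+K|h|^2$ for $h$ near $0$. Then, for all sufficiently small $a>0$,
\[
f(h)-f(0)\le\ell(h+aq,a)-a\ol L(q)\qquad\text{for all }h\in\R^n .
\]
\end{lemma}

\begin{proof}
Enlarge $K$ so that the hypothesis holds for $|h|\le1/(2K)$. We have $\ol L(q)=p_0\cdot q-\ol H(p_0)$, so Taylor's formula for $\ol H$ at $p_0$ gives
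\[
\ell(h+aq,a)-a\ol L(q)\ge p\cdot h-Ca|p-p_0|^2\qquad\text{whenever }|p|\le R .
\]
Let $a\le1/(8CKR^2)$. If $|h|\le1/(2K)$, take $p=p_0+2Kh$; the right side is then at least $p_0\cdot h+K|h|^2$. Otherwise take $p=Rh/|h|$; the right side is then at least $(R-1)|h|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
Use \eqref{eq:HL} with $t'=0$. Its minimizers stay within a bounded distance of $x$, so $u(\cdot,t)$ is locally a minimum of functions with uniformly bounded Hessians. It is therefore locally semiconcave, and twice differentiable almost everywhere by Alexandrov's theorem.

Let $x$ be a point of twice differentiability and $\ol y$ a minimizer for $u(x,t)$. Put $q=(x-\ol y)/t$ and $p_0=D\ol L(q)$. The inequality
\[
u(x',t)\le g(y)+t\ol L\left(\frac{x'-y}{t}\right)
\]
holds for all $(x',y)$, with equality at $(x,\ol y)$. Varying $x'$ shows that $Du(x,t)=p_0$, so $|p_0|\le R-1$. Varying $y$ shows that the semiconcave function $g$ is touched from below at $\ol y$ by a smooth function with gradient $p_0$. Thus $Dg(\ol y)=p_0$. Consequently Lemma \ref{lem:touch} applies to both
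\[
f_1(h)=g(\ol y+h)\qquad\text{and}\qquad f_2(h)=-u(x-h,t).
\]
Fix $a>0$ that works for both, and let $\ep\le a$. Note that $\ell(\tau q,\tau)=\tau\ol L(q)$ for all $\tau>0$.

Take $x_*=\ol y-aq$. The lemma for $f_1$ bounds the supremum in \eqref{eq:up} by $g(\ol y)-a\ol L(q)$. Hence
\[
u^\ep(x,t)\le(t+a)\ol L(q)+g(\ol y)-a\ol L(q)+E=u(x,t)+E .
\]
Now take $x_*=x+aq$. By Lemma \ref{lem:HL} and the lemma for $f_2$,
\[
u(x_*,t+a)=\min_h\{u(x-h,t)+\ell(h+aq,a)\}\ge u(x,t)+a\ol L(q).
\]
So \eqref{eq:low} gives $u^\ep(x,t)\ge u(x,t)-E$. We have shown that
\[
|u^\ep(x,t)-u(x,t)|\le\ep\left(C+\frac n2\log\frac{t+a}{a}\right)
\]
for $\ep\le a$. For $\ep>a$, the same bound follows from Theorem \ref{thm:global}.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

\subsection{The barrier}
We work in the fast variables $(y,s)$ and write
\[
\cN[\Phi]=\Phi_s+\frac12|D\Phi|^2+V(y)-\frac12\Delta\Phi,\qquad\sigma=\operatorname{sign}s .
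\]
The barrier is a strict supersolution for $s\ge1$ and a strict subsolution for $s\le-1$.

\begin{lemma}\label{lem:barrier}
For each $y_*\in\R^n$, there is a $C^2$ function $\Phi$ on $\R^n\times\{|s|\ge1\}$ such that $\sigma\cN[\Phi]>0$ and
\begin{equation}\label{eq:size}
\left|\Phi(y,s)-\sigma\,\ell\big(\sigma(y-y_*),|s|\big)-\frac n2\log|s|\right|\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $A>0$ be a constant to be chosen. Until it is chosen, $C$ does not depend on $A$. For $|p|\le R$ and $|s|\ge1$, set
\[
F(p,y,s)=p\cdot(y-y_*)+v_p(y)-s\ol H(p)+\frac n2\log|s|+\frac{z_p(y)}{s}
+\sigma A\left(\sqrt{R^2-|p|^2}-\frac1s\right),
\]
and define
\[
\Phi(y,s)=\sigma\max_{|p|\le R}\sigma F(p,y,s).
\]

\smallskip
\noindent{\bf Step 1: The equation for fixed $p$.}
By \eqref{eq:cell},
\[
\cN[F(p,\cdot,\cdot)]=\frac1s\left(\cA_pz_p+\frac n2\right)+\frac{\sigma A-z_p+\frac12|Dz_p|^2}{s^2}.
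\]
Hence, by \eqref{eq:z} and Lemma \ref{lem:cell}(3),
\begin{equation}\label{eq:gain}
\sigma\cN[F(p,\cdot,\cdot)]\ge\frac1{2|s|}\tr\left(B_p^TQ_p^{-1}B_p\right)+\frac{A-C}{s^2}.
\end{equation}

\smallskip
\noindent{\bf Step 2: The cost of taking the envelope.}
The Hessian of $\sqrt{R^2-|p|^2}$ is at most $-I/R$. Therefore, for $|p|<R$ and $A\ge CR$,
\begin{equation}\label{eq:M}
M:=-\sigma F_{pp}\ge|s|Q_p+\left(\frac AR-C\right)I\ge|s|Q_p>0 .
\end{equation}
So $\sigma F$ has a unique maximizer $p=P(y,s)$. It lies in the open ball, because the square root has infinite inward slope on the sphere $|p|=R$. The implicit function theorem, applied to $F_p=0$, shows that $P$ is $C^1$ and that $DP=\sigma M^{-1}F_{py}$. It follows that $\Phi$ is $C^2$ and that, with the right sides evaluated at $p=P(y,s)$,
\[
\Phi_s=F_s,\qquad D\Phi=D_yF,\qquad
\Delta\Phi=\Delta_yF+\sigma\tr\left(F_{py}^TM^{-1}F_{py}\right).
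\]
Now $F_{py}=B_p+s^{-1}D_pDz_p$, and $M^{-1}\le|s|^{-1}Q_p^{-1}$ by \eqref{eq:M}. Thus
\begin{equation}\label{eq:loss}
\frac12\tr\left(F_{py}^TM^{-1}F_{py}\right)\le\frac1{2|s|}\tr\left(B_p^TQ_p^{-1}B_p\right)+\frac C{s^2}.
\end{equation}

\smallskip
\noindent{\bf Step 3: Cancellation.}
The terms of order $1/|s|$ in \eqref{eq:gain} and \eqref{eq:loss} are identical. Therefore, again at $p=P(y,s)$,
\[
\sigma\cN[\Phi]=\sigma\cN[F(p,\cdot,\cdot)]-\frac12\tr\left(F_{py}^TM^{-1}F_{py}\right)\ge\frac{A-C}{s^2}.
\]
Fix $A$, depending only on $n$, $R$ and $\|DV\|_{L^\infty}$, so large that \eqref{eq:M} holds and the right side is positive. Then $F$ differs from $p\cdot(y-y_*)-s\ol H(p)+\frac n2\log|s|$ by at most $C$, which gives \eqref{eq:size}.
\end{proof}

\subsection{Comparison}
Fix $0<\ep\le a$, $t>0$ and $x_*\in\R^n$, and let $\Phi$ be the barrier with $y_*=x_*/\ep$. For $(x,\tau)\in\R^n\times[0,t]$, set
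\[
\phi^+(x,\tau)=\ep\,\Phi\left(\frac x\ep,\frac{\tau+a}{\ep}\right),\qquad
\phi^-(x,\tau)=\ep\,\Phi\left(\frac x\ep,\frac{\tau-t-a}{\ep}\right).
\]
These are well defined because $a\ge\ep$. By Lemma \ref{lem:barrier}, $\phi^+$ is a strict classical supersolution of the equation in \eqref{eq:ep}, and $\phi^-$ is a strict classical subsolution. By \eqref{eq:size} and the homogeneity of $\ell$,
\begin{equation}\label{eq:phi}
\begin{aligned}
\left|\phi^+(x,\tau)-\ell(x-x_*,\tau+a)-\frac{n\ep}2\log\frac{\tau+a}{\ep}\right|&\le C\ep,\\
\left|\phi^-(x,\tau)+\ell(x_*-x,t+a-\tau)-\frac{n\ep}2\log\frac{t+a-\tau}{\ep}\right|&\le C\ep .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:phi} and \eqref{eq:ell}, $\phi^\pm\to\pm\infty$ as $|x|\to\infty$, uniformly in $\tau\in[0,t]$. Since $u^\ep$ is bounded on $\R^n\times[0,t]$, the function $u^\ep-\phi^+$ attains its maximum there. At a maximum point with $\tau>0$, we would have
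\[
Du^\ep=D\phi^+,\qquad\Delta u^\ep\le\Delta\phi^+,\qquad\partial_\tau u^\ep\ge\partial_\tau\phi^+ .
\]
This is impossible, because $u^\ep$ is a solution and $\phi^+$ is a strict supersolution. So the maximum is attained at $\tau=0$. In the same way, $u^\ep-\phi^-$ attains its minimum at $\tau=0$. Hence
\[
\phi^-(x,t)+\inf_y\{g(y)-\phi^-(y,0)\}\le u^\ep(x,t)\le\phi^+(x,t)+\sup_y\{g(y)-\phi^+(y,0)\}.
\]
Insert \eqref{eq:phi}. On each side the two logarithms combine into $\pm\frac{n\ep}2\log\frac{t+a}a$. The right inequality becomes \eqref{eq:up}. The left one becomes \eqref{eq:low}, since
\[
\inf_y\{g(y)+\ell(x_*-y,t+a)\}=u(x_*,t+a)
\]
by Lemma \ref{lem:HL}.
\end{proof}

\end{document}
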